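# Absence of Stringy Sphalerons at the Heterotic Value of the Gauss–Bonnet Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

Regular static spherically symmetric solutions of the $SU(2)$ Einstein–Yang–Mills–dilaton theory with a Gauss–Bonnet term are studied analytically and non-perturbatively in its coefficient $\beta$. It is proved that the shooting parameter $b$ of a sphaleron obeys $0.093\le b<0.093/\sqrt\beta$, whatever the number of nodes. Hence there are no sphalerons for $\beta\ge1$, in particular at the string value $\beta=1$. On the branch of expansions at the origin which has a limit as $\beta\to0$, no further assumption is needed. On the other branches the result holds provided the determinant of the highest derivatives does not change sign.

---

The particle-like solutions of Bartnik and McKinnon [1] have counterparts in the Einstein–Yang–Mills–dilaton (EYMD) theory [2], and one would like to know whether these sphalerons survive the curvature corrections of string theory. Donets and Gal'tsov [3] added the Gauss–Bonnet (GB) term with a factor $\beta$, equal to one for the heterotic string. They proved that the mass equals the dilaton charge. They also followed numerically the solutions with $N=1,2,3$ nodes up to $\beta_N\approx0.37,\ 0.22,\ 0.21$, and found none at $\beta=1$. This conclusion has been adopted in later work [4, 5], but as far as we know it has remained numerical. The rigorous results on related systems [6, 7] do not include the GB term.

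Regularity at the origin leads to a quartic equation [3], as it does for stars in GB gravity [8]. This equation alone excludes no value of $\beta$, since it always has real roots for small $b$. What is missing is a lower bound on $b$ that is uniform in $\beta$ and $N$, and we prove one here. The logarithmic radial variable and the Yang–Mills energy function are taken from the analysis of the Einstein–Yang–Mills equations [6]. The main new ingredient is a combination of mass functions obeying a differential inequality that does not contain $\beta$. No numerical integration is used, and the decimal constants in inequalities are exact or rounded in the safe direction.

We take the action of [3] with $\alpha'=1$ and $\beta>0$,
$$
I=\frac1{16\pi}\int\Big\{-R+2(\partial\Phi)^2-e^{-2\Phi}\big(F_{a\mu\nu}F_a^{\mu\nu}-\beta G\big)\Big\}\sqrt{-g}\,d^4x ,
$$
where $G$ is the GB invariant. The gauge field is the usual magnetic one with amplitude $f(l)$, and the metric is $ds^2=A^2dt^2-dl^2-r^2d\Omega^2$. With a dot for $d/dl$, the reduced Lagrangian is
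$$
\tfrac12A(1+\dot r^2-r^2\dot\Phi^2)+r\dot r\dot A-Ae^{-2\Phi}\Big(\dot f^2+\frac{(1-f^2)^2}{2r^2}\Big)-4\beta e^{-2\Phi}\dot\Phi\dot A(1-\dot r^2).
$$
Let a prime denote $d/d\tau=r\,d/dl$, and put
$$
\begin{gathered}
p=r'/r,\quad x=A'/A,\quad y=-\Phi',\quad q=e^{-2\Phi}/r^2,\quad k=4\beta q,\\
\omega=1-p^2,\quad \mu=k\omega,\quad \zeta=2kpy,\quad z=1-\zeta,\quad \gamma=x+2y-p,\\
U=q(1-f^2)^2,\quad S=2qf'^2+U,\quad T=2qf'^2-U,\\
P=p+\mu y,\quad Z=p+xz,\quad Y=y-\mu x .
\end{gathered}
$$
Then $q'=-2(p-y)q$. Varying $A,r,\Phi,f$ and the radial lapse gives
$$P'+pP=\tfrac12(1+p^2-y^2-S),\tag{1}$$
$$Z'+xZ=px-y^2+U,\tag{2}$$
$$Y'+(p+x)Y=S-2\mu xy,\tag{3}$$
$$f''+\gamma f'+f(1-f^2)=0,\tag{4}$$
$$T=2pxz+2\mu xy-\omega-y^2 .\tag{5}$$

By a *sphaleron* we mean a smooth solution on $0\le l<\infty$ with a regular origin, with $A>0$ and $r>0$ away from it, with $f$ bounded and non-constant, and with $p\to1$, $x,y\to0$ at infinity. We use the scaling symmetry to set $\Phi=0$ at the origin, where
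$$f=-1+br^2+O(r^4),\qquad \Phi=\Phi_2r^2+O(r^4).$$
Our $b$ is thus the $\tilde b$ of [3].

Equations (1)–(3) and (5) imply that $Ar(Z-P-Y)$ is constant, so it vanishes. This is the first integral behind the mass–charge equality of [3]. It reads
$$xz=Y+\mu y,\qquad\text{or}\qquad x(z+\mu)=y(1+\mu).\tag{6}$$
Written out, (1)–(3) form a linear system for the highest derivatives,
$$
\begin{aligned}
z\,p'+\mu\,y'&=\tfrac12[\omega(1+\zeta)-y^2(1+4\mu)-S],\\
(1-2kxy)\,p'+z\,x'-2kpx\,y'&=U-x^2z-y^2-2(p-y)\zeta x,\\
2kpx\,p'-\mu\,x'+y'&=S-(p+x)y+\mu x(x-p),
\end{aligned}\tag{7}
$$
with determinant
$$\Delta=z^2-4kp\mu xz-\mu^2(1-2kxy).\tag{8}$$
At infinity $\Delta\to1$. Zeros of such determinants are known to terminate families of monopoles and stars in GB gravity [9, 10].

Put $d=1-p$ and $m=1-P=d-\mu y$. Then (1) becomes
$$2m'=S-2m+m^2+(1-\mu^2)y^2 .\tag{9}$$
Near the origin $S\simeq12b^2r^2$ and $T\simeq 4b^2r^2$, and (3), (9) give $Y\simeq2m\simeq4b^2r^2$. Let $B=16\beta b^2$, and denote values at the origin by a subscript zero. Using also (5),
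$$\mu_0z_0=B,\qquad 2(kx)_0z_0=B+\mu_0,\qquad 1-z_0-2\mu_0(kx)_0=2B .\tag{10}$$
Hence $z_0=1+16\beta\Phi_2$ is a root of
$$Q(z)=z^3(z-1+2B)+B^2(1+z),\tag{11}$$
which is Eq. (32) of [3]. Moreover $\Delta_0=z_0^2-\mu_0^2(3+2z_0)=z_0^{-1}\,dQ/dz$; compare [10].

There are at most two positive roots. When they are distinct we call the larger one the *principal branch*. It has $\Delta_0>0$. It is the root $\Phi_2^{min}$ of [3], the only one with an EYMD limit and the one on which all the solutions of [3] lie.

Our result is the following.

**Theorem.** *Suppose that a sphaleron either (i) lies on the principal branch, or (ii) has $\Delta\ge0$ everywhere. Then, with $b_*=0.093$,*
$$b_*\le b<b_*/\sqrt\beta .\tag{12}$$
*In particular, no such sphaleron exists for $\beta\ge1$.*

Condition (ii) holds whenever (7) can be solved for the highest derivatives at every $l>0$. We prove the theorem in six steps.

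**(a)** *One has $\frac12<z_0<1$ and $0<b<b_*/\sqrt\beta$, and $T$ has a zero. Up to and including the first zero, $|f|<1$ and $f'>0$.*

If $b=0$, uniqueness at the regular singular point of (4) gives $f\equiv-1$. If $f$ leaves $[-1,1]$, then by (4) $f'$ cannot vanish again. Since $\gamma\to-1$, $|f'|$ eventually grows and $f$ is unbounded. Hence $b>0$ and $|f|<1$ for $l>0$.

The energy $E=T/2q=f'^2-\frac12(1-f^2)^2$ obeys
$$E'=-2\gamma f'^2 .\tag{13}$$
It is positive near the origin. If it stayed positive, it would eventually increase, and $f$ would again be unbounded. So $T$ has a first zero, and $f'>0$ up to it.

By (10), $z_0\ne0$. Suppose $z_0<0$, so that $\mu_0<0$ and we are in case (ii). Since $z\to1$ at infinity, $z$ has a first zero, and up to it $p,y>0$. On this interval $z+\mu$ stays negative, because by (6) its vanishing would force $z=1$. At the zero of $z$ we therefore have
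$$\mu<0,\qquad x=y(1+1/\mu),\qquad \Delta=-\mu^2(1-x/p).$$
If $\mu\ge-1$, then $x\le0$. If $\mu<-1$, then $kp^2>1$ and $x<y=1/(2kp)<p$. In both cases $\Delta<0$, contrary to (ii).

Thus $z_0>0$ and $\Delta_0\ge0$ in both cases of the theorem. Equation (11) gives
$$1-z_0=2\mu_0z_0+\mu_0^2(1+z_0)/z_0>0 .$$
If $z_0\le\frac12$, then $\Delta_0\ge0$ gives $\mu_0\le\frac14$ and $\mu_0^2/z_0\le\frac18$. The right side is then at most $\frac7{16}$, which is impossible.

Finally, $B\ge16b_*^2$ would imply $z_0^3(0.724-z_0)/(1+z_0)>0.01915$. This function increases up to $z_0=0.52$, and beyond that point it is at most $27\cdot0.724^4/(256\cdot1.52)<0.0191$. This proves (a).

It remains to prove $b\ge b_*$. Put $\kappa=\omega/2p$. By (10), $x/Y\to(1+z_0)/2z_0^2<3$ at the origin. So the inequalities
$$T>0,\qquad 0<\kappa<\tfrac15,\qquad 0<x<3Y\tag{14}$$
hold on a maximal interval $(-\infty,\tau_1)$, and $\tau_1$ is finite by (a). From now on we work on $(-\infty,\tau_1]$, where $p\ge(\sqrt{26}-1)/5>0.8198$. We write
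$$
\begin{gathered}
\rho=x/y=1+\xi,\quad s=\mu\rho,\quad n=y/p,\quad a=\frac{\mu}{1+\mu},\quad\theta=\frac\kappa y=\frac\mu\zeta,\\
\epsilon=2m-Y,\qquad H=m+\tfrac12Y .
\end{gathered}
$$

**(b)** *On this interval $\epsilon>0$ and*
$$0<Y\le H\le\tfrac32Y,\qquad 3Y\ge2H+T,\qquad T\le Y-\tfrac74Y^2\le\tfrac17,\tag{15}$$
$$0<\xi<\tfrac23,\quad y,H<2d<0.3604,\quad n<0.44,\quad \zeta<0.51,\quad\mu<0.36,\quad s<0.52,\quad\theta<1 .\tag{16}$$

For $\tau<\tau_1$, (6) and (14) give $y>0$, $0<z<1$ and
$$Y=(1-s)y,\quad s\le1-\rho/3,\quad \rho z=1-\mu\xi,\quad\xi=\frac{\zeta}{z+\mu},\quad\theta=a(1+1/\xi).$$
In particular $\mu<s<\frac23$. The constraint (5) takes the two forms
$$Z^2=(1+Y-m)^2=1+T+2Y^2+\mu(2Yy-\mu x^2+\mu y^2),\tag{17}$$
$$T=2py(1-\Lambda),\qquad \Lambda=\theta+\mu\xi+n(\tfrac12-s).\tag{18}$$
Since $\mu x^2=sxy\le2Yy$, the last term of (17) is non-negative. Thus $Y\ge m$ and $p+x\ge Z\ge1$. Then (3) and (9) give
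$$\epsilon'+\epsilon=m^2+(1-\mu^2)y^2+2\mu xy+(p+x-1)Y>0 .$$
So $\epsilon>0$ up to and including $\tau_1$. Hence $m,Y,x,y,\kappa$ remain positive at $\tau_1$, and (15) follows from (17) and $0\le Y-m<Y/2$. We also obtain
$$\eta:=2\theta z-1+s=(\epsilon+d^2/p)/y>0 .\tag{19}$$

If $\xi\ge\frac23$, then $\mu\le\frac4{15}$ and $2\theta z\le a(3-2\mu)<0.52<\frac59\le1-s$, contrary to (19). So $\rho<\frac53$, and
$$y=Y+\rho\mu y<2m+2\mu y=2d,\qquad \zeta=(1+\mu)\xi/\rho\le(\tfrac23+\tfrac1\rho)(1-\tfrac1\rho)<0.51 .$$
If $\mu\ge0.36$, then $\xi<0.443$ and
$$\Lambda\ge0.2647(1+1/\xi)+0.36\,\xi-0.44(\tfrac16-\tfrac\xi3)>1,$$
contrary to $T\ge0$. Hence $\mu<0.36$ and $s\le3\mu/(1+3\mu)<0.52$. Finally, $\Lambda\le1$ gives $\theta<1$. This is immediate for $s\le\frac12$, and for $s>\frac12$ it follows from $\mu\xi=s-\mu>0.14$. This proves (b).

Adding (3) and (9), and using $p+x=1+Y-m+\zeta x$, we find
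$$2H'=2S-2H+m(m+Y)-\mu^2(x^2+y^2)-\zeta xY .$$
The GB terms here have a definite sign. By (15), (16), $x\le3Y$ and $y\le(1+3\mu)Y\le2.08\,Y$,
$$S-H-1.26\,H^2\le H'\le S-H+\tfrac49H^2 .\tag{20}$$

Next put $v=1+f$, $\lambda=f'/(1-f^2)\ge1/\sqrt2$, $j=1-\lambda^2$, and
$$\Psi=(\lambda^2+2)U=\tfrac12(5U+T),\qquad L=\tfrac45\Psi+H=S-\tfrac35T+H .$$
Equation (4) gives
$$\Psi'=U\,[\,2\delta_j-4+10(1-v)\lambda\,],\qquad\delta_j=2d+y-x+j(x+y).\tag{21}$$

**(c)** *For $0\le j\le\frac12$,*
$$\delta_j\le(\tfrac74+4j)H-\tfrac34(1-2j)T .\tag{22}$$

Both sides are linear in $j$, so it suffices to take $j=0$ and $j=\frac12$. Let $T_0=2y(1-\mu\xi-\theta)$. By (18), $T_0\ge T$ if $s\le\frac12$, and $T_0\ge T-0.018y$ in any case. Since $0.9\kappa\le d\le\kappa$,
$$\tfrac74H-\delta_0\ge\tfrac34T_0+\Gamma_1y,\qquad\Gamma_1=\tfrac58\eta+\xi-2\mu,$$
$$\tfrac{15}4H-\delta_{1/2}=\Gamma_2y,\qquad\Gamma_2=\tfrac74\tfrac dy+\tfrac{15}8(1-s)-\tfrac{15}4\mu-1+\tfrac12\xi .$$

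Let $\mu\le\frac15$, so that $s<\frac13$. Then $\Gamma_2>0$ because $d>y/2$. Clearly $\Gamma_1>0$ if $\xi\ge2\mu$. If $\xi<2\mu$, note that $\theta<1$ means $\xi>\mu$, so
$$\eta=\frac{2\mu-\xi}{(1+\mu)\xi}+\mu(\xi-a)\ge2(2\mu-\xi),$$
and again $\Gamma_1>0$.

Let $\mu\ge\frac15$. Insert $\theta=a(1+1/\xi)$, and in $\Gamma_2$ use $d\ge0.9\,\theta y$ and $1-s\ge\rho/3$. Minimizing over $\xi>0$ gives
$$\Gamma_1\ge2\sqrt{\tfrac54a(1+\tfrac58\mu)}+\tfrac54a-\tfrac58-\tfrac{21}8\mu,\qquad
\Gamma_2\ge2\sqrt{1.77a}+1.575a-\tfrac38-\tfrac{15}4\mu .$$
Both right sides are concave in $\mu$ and exceed $0.026$ at $\mu=0.2$ and $\mu=0.36$. Since $0.026>\frac34\cdot0.018$, this proves (c).

**(d)** *If $b<b_*$, then $L<0.475$ on $(-\infty,\tau_1]$.*

We first show that for $v\le0.85$
$$\Psi<3J,\qquad H<\bar H,\qquad\text{where}\quad J=b_*v(2-v)^2,\quad\bar H=b_*v(4-1.45v).\tag{23}$$
This holds near the origin, where $\Psi\simeq12bv$ and $H\simeq4bv$. Consider the first point at which equality occurs. There $T\le\bar H-\frac74\bar H^2$, by (15) and $\bar H<\frac27$.

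Suppose $\Psi=3J$ at this point, so that $T=3J(1-2j)/(3-j)$. Since $J'=\lambda(2-3v)J$, equation (21) gives the contradiction $\Psi'<3J'$ provided that
$$\delta_j<(1-\lambda)^2(\lambda+2)+\tfrac12v\lambda(1+3j).\tag{24}$$

For $j\ge0$, the right side of (24) is at least $\frac34j^2+v(\frac12+\frac54j-j^2)$, and $T\ge(1-2j)J$. By (22), the right side exceeds the left by at least $c_0-c_1j+c_2j^2$, where
$$
\begin{aligned}
c_0&=\tfrac12v-\tfrac74\bar H+\tfrac34J\ge0.12\,v,\\
c_1&=4\bar H+3J-\tfrac54v\le1.36\,v(1-v),\\
c_2&=\tfrac34-v+3J\ge\tfrac34(1-v)(1+0.8v).
\end{aligned}
$$
The quadratic formed with these bounds has negative discriminant, since $1.85\,v(1-v)<0.36(1+0.8v)$. So (24) holds.

For $j<0$ we must have $|j|<\frac15$. Otherwise $T\ge\frac{21}{16}J$, whereas for $v\le0.85$
$$\tfrac{21}{16}J-\bar H+\tfrac74\bar H^2\ge b_*v\,(1.25-1.196v-0.576v^2+0.342v^3)>0 .$$
In this range the right side of (24) is at least
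$$0.7j^2+v\big(\tfrac12-\tfrac54|j|-\tfrac{13}{16}j^2\big)\ge v\big(\tfrac12-\tfrac54|j|\big).$$
Using (22) at $j=0$, together with $x+y\ge\frac23(2H+T)$ and $T\ge(1+\frac{25}{16}|j|)J$, we get
$$\delta_j\le(\tfrac74-\tfrac43|j|)\bar H-(\tfrac34+1.8|j|)J .$$
These two bounds are linear in $|j|$. At $j=0$ the required inequality is $c_0>0$. At $|j|=\frac15$ it follows from $b_*(1.494+2.29v-1.11v^2)<\frac14$. So (24) holds in this case too.

Suppose instead that $H=\bar H$ and $\Psi\le3J$. We have $\bar H'=b_*(4-2.9v)\lambda v(2-v)$. Also $S\le(2\lambda+1)J$, because
$$(2\lambda+1)(\lambda^2+2)-3(2\lambda^2+1)=(\lambda-1)^2(2\lambda-1)\ge0 .$$
If $\lambda\le1+v/3$, then (20) gives
$$
\begin{aligned}
\bar H'-H'&\ge b_*v^2\big[2.55-v-\tfrac49b_*(4-1.45v)^2-0.9\lambda(2-v)\big]\\
&\ge b_*v^2\,(0.088-0.221v+0.213v^2)>0 .
\end{aligned}
$$
If $\lambda\ge1+v/3$, we use $T\le H-\frac49H^2$ in (20) to get $H'\le2U\le6J/(\lambda^2+2)$. This is less than $\bar H'$, since for $0<v\le0.85$
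$$\lambda(\lambda^2+2)(4-2.9v)\ge(3+\tfrac53v+\tfrac13v^2)(4-2.9v)>6(2-v).$$
This proves (23).

It follows that $L<b_*(13.6v-11.05v^2+2.4v^3)<0.47$ for $v\le0.85$, and that $\Psi<0.314$ at $v=0.85$. We now show that $\Psi<0.314$ and $L<0.475$ persist for $v\ge0.85$, where $10(1-v)\lambda\le1.5\lambda$. Again consider the first equality.

If $\Psi=0.314$, then $T\le\frac17$ gives $\lambda^2<1.24$. Since $\delta_j\le2d+y<0.73$, (21) gives $\Psi'<0$.

If $L=0.475$ and $\Psi\le0.314$, then $H\ge0.2238$. By (20), (21) and $\lambda\le1-j/2$,
$$L'\le U(1.6\,\delta_j-0.6j)+T-0.2015 .$$
For $j\ge0$ we have $\delta_j\le2d(1+2j)$, $T=(1-2j)U$ and $U\le0.1256$. Hence $L'\le1.577U-0.2015<0$. For $j<0$ we have $\delta_j\le2d-2|j|Y$ and $5U+T\le0.628$. Hence
$$L'\le0.0725+0.885\,T+|j|U(0.6-3.2Y)-0.2015 .$$
If $Y\ge\frac3{16}$, this is negative because $T\le\frac17$. If $Y<\frac3{16}$, it is negative because $T\le0.126$, $|j|U\le T/2$ and $Y\ge\frac23H>0.149$. This proves (d).

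For the last two steps we solve (7) for $p'$. Eliminating $U$ by (5), we obtain
$$2\Delta\,p'=\mathcal A\,(\omega-y^2-S)+\mathcal B\,\omega+\mathcal C\,y^2,\tag{25}$$
where $\Delta=z^2-\mu^2-s\zeta(2z-\zeta\kappa/p)$ and
$$
\begin{gathered}
\mathcal A=z(1+2\mu)+\mu^2-s\zeta>0,\\
\mathcal B=2z(\zeta-\mu)+s\zeta(1+z)-2\mu^2,\qquad
\mathcal C=2\mu\xi z+2\mu^2(1+s).
\end{gathered}
$$
One has $\mathcal A+\mathcal B+2\Delta=3z\mathcal A-3\zeta(z+\mu)\eta+2s\zeta^2\kappa/p$. With (19), this turns (25) into
$$2\Delta\,(p'+\omega)=\mathcal A\,(3pY-S)+3\mathcal E\,(p\epsilon+d^2)-\mathcal F y^2,\tag{26}$$
where $\mathcal E=z-\mu^2-s\zeta$ and $\mathcal F=\mathcal A-\mathcal C-4s\mu^2$.

Put $h=z-\mu$. The condition $x\le3Y$ is equivalent to $h\ge\frac29+(\mu-\frac13)^2$. Since $\kappa/p<\frac14$, it follows that
$$\Delta\le(z+\mu)\big(h-\tfrac98s\zeta\big).\tag{27}$$

**(e)** *If $b<b_*$, then $\Delta>0$ on $(-\infty,\tau_1]$.*

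We first prove that $\Pi=\Psi-3H+3.2H^2$ is negative. At a point where $\Pi\ge0$, step (d) gives $3.4H-2.56H^2<0.475$, so $H<0.16$. Then $H\le0.372\,v$, by (23) if $v\le0.85$ and trivially otherwise. Moreover $T<\Psi/3$ by (15), so $\lambda<1$ and $H\le1.206\,U$. Equations (20)–(22) now give
$$
\begin{aligned}
\Pi'&\le U\big[2\delta_j-10v\lambda-5(1-\lambda)^2+6.4H(2\lambda^2+1)+0.7H\big]\\
&\le UH\big[18.6+4.8\lambda^2-26.8\lambda-31(1-\lambda)^2\big]<0,
\end{aligned}
$$
the last quadratic having no real zero. So $\Pi'<0$ wherever $\Pi\ge0$. Since $\Pi\to0$ as $\tau\to-\infty$, we have $\Pi<0$ throughout.

Let $w=\mu y$. By (17) and $s<0.52$,
$$T\le Y-\epsilon-\tfrac74Y^2-w(0.44Y+w).$$
Combining this with $\Pi<0$ and $S=\frac45\Psi+\frac35T$ gives
$$S\le3Y+0.6\,\epsilon-3.61Y^2-2.56\,Y\epsilon-0.6\,w(0.44Y+w).\tag{28}$$

Suppose that $\Delta=0$ at some point. There $h(z+\mu)\le2s\zeta z\le s/2$, that is, $2h(2\mu+h)^2\le\mu(1+\mu)$. This forces $h<0.27$.

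The inequality $\eta>0$ reads $\zeta<2\mu z+\mu^2(1+1/z)$. For $\mu\le\frac14$ its left side exceeds $0.48$, while its right side is below $0.46$. So $\frac14<\mu<0.36$.

By (27), $s\zeta\le\frac89h$, and therefore
$$4\mathcal E-\mathcal A\ge3\mu-7\mu^2-h(2\mu-\tfrac13)>0 .$$
Furthermore,
$$\tfrac12(\mathcal A-3\mathcal F)=\frac{\mu(1+\mu)(1+2z+9\mu^2)}{z+\mu}-z(1+5\mu)+2\mu^2 .$$
This decreases with $z$. At $z=\mu+0.27$ it has the sign of
$$9\mu^4+5\mu^3-1.97\mu^2+0.3655\mu-0.0729,$$
which is increasing and is positive at $\mu=\frac14$. Thus $\mathcal E\ge\mathcal A/4$ and $\mathcal F\le\mathcal A/3$.

Insert these bounds into (26), together with (28), $d=w+\frac12(Y+\epsilon)$ and $y\le2.08\,Y$. The terms containing $\epsilon$ have a positive sum, because $\frac34p>0.6$. Hence the right side of (26) is at least
$$\mathcal A\,(0.85\,Y^2-1.99\,Yw+1.35\,w^2)>0,$$
whereas the left side vanishes. So $\Delta$ has no zero. In both cases of the theorem $\Delta\ge0$ near the origin, and (e) follows.

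**(f)** *If $\Delta(\tau_1)\ge0$, then $L(\tau_1)>0.475$.*

By (b), at $\tau_1$ we have $x=3Y$, or $T=0$, or $\kappa=\frac15$.

If $x=3Y$, then $\frac4{15}<\mu<0.36$. Hence $h<0.227$ and $s\zeta=\mu(1+\mu)(2-3\mu)/(1+3\mu)>0.21$. Then (27) gives $\Delta<0$, so this case does not occur.

If $T=0$, then $\Lambda=1$. At fixed $\xi$ and $n$, the function $\Lambda$ increases with $\mu$, and $\mu\le1/\rho-\frac13$. Therefore
$$1\le\frac{(2-\xi)(1+\xi)}{\xi(5+2\xi)}+\frac{\xi(2-\xi)}{3(1+\xi)}+\frac{n(2\xi-1)}6 .$$
On $[\frac5{11},\frac23]$ the first term has slope below $-1$, and each of the other two has slope below $0.15$. At $\xi=\frac5{11}$ the sum is below $0.998$. Hence $\rho<\frac{16}{11}$.

By (13), $\gamma\ge0$ at $\tau_1$, that is, $n\ge1/(2+\rho)$. Equation (18) gives $2\kappa/p=2(1-\mu\xi)n-(1-2s)n^2$, which increases with $n\le1$. So
$$\frac{2\kappa}p\ge\frac{3+2\rho-2\mu(\rho^2-2)}{(2+\rho)^2}>0.488 .$$
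Indeed, the fraction is at least $\frac12$ for $\rho\le\sqrt2$, and otherwise it is smallest at $\rho=\frac{16}{11}$, $\mu=0.36$. But $2\kappa/p\le0.4/0.8198<0.488$. This case does not occur either.

Thus $\kappa=\frac15$ and $p'\le0$ at $\tau_1$. There $\mu y=\zeta/5$ and $\theta>0.55$. We estimate the coefficients in (25):

- Since $s\zeta\ge\mu^2$, we have $\mathcal A\le z(1+2\mu)$.
- Since $\rho(1+z)\ge(1+\zeta)(2-\zeta)\ge2$, we have $\mathcal B\ge2(\zeta-\mu)(z+\mu)$.
- Since $\mu\le1-z$, we have $9(z+\mu)\ge8z(1+2\mu)$.
- Since $\xi\ge\zeta$ and $\theta(2-2.5\zeta+3.1\zeta^2)>0.8$, we have $\mathcal C\ge\mu\zeta z\,[2+2\theta(1+\mu)/z]\ge2.8\,\mu\zeta z(1+2\mu)$.

Hence (25) gives
$$S\ge\omega-y^2+\tfrac{16}9\,\omega(\zeta-\mu)+2.8\,\mu\zeta y^2 .$$
Substitute this, (18) and $H=d+\frac12y-\frac1{10}\zeta(3+\xi)$ into $L=S-\frac35T+H$. The coefficient of $\xi$ is $\frac15\zeta(1.2p-0.5-1.2y)>0$, so we may replace $\xi$ by $\zeta$. With $p=(\sqrt{26}-1)/5$ we obtain $L\ge\ell(y,\zeta)$, where
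$$\ell=0.7048-0.4838y-0.4y^2+\zeta\Big(0.2829-\frac{0.1166}y-0.24y\Big)+\zeta^2(0.0967+0.32y).$$

From (16) and $\xi=\zeta/(1-(1-\theta)\zeta)\le1.3\,\zeta$, the range of $y$ is
$$\max(0.2,\ \zeta/1.8)\le y\le2d-\tfrac15\zeta(1-\xi)\le0.3604-0.2\zeta+0.26\zeta^2 .$$
The function $\ell$ is concave in $y$. For $y\le0.32$ it therefore suffices to note that
$$
\begin{aligned}
\ell(0.2,\zeta)&\ge0.592-0.3481\zeta+0.1607\zeta^2>0.48 &&(\zeta\le0.36),\\
\ell(\zeta/1.8,\zeta)&\ge0.4949+\zeta(0.014-0.161\zeta+0.177\zeta^2)>0.48 &&(0.36\le\zeta\le0.51),\\
\ell(0.32,\zeta)&=0.509024-0.158275\zeta+0.1991\zeta^2>0.477 .
\end{aligned}
$$
For $0.32\le y\le0.3604$ one has $\partial_y\ell\ge-(0.773-0.65\zeta)$. So
$$
\begin{aligned}
\ell&\ge\ell(0.32,\zeta)-(0.773-0.65\zeta)(0.0404-0.2\zeta+0.26\zeta^2)\\
&\ge0.4777+\zeta\,(0.0225-0.132\zeta+0.169\zeta^2)>0.475,
\end{aligned}
$$
since the last bracket is at least $-0.0033$. This proves (f).

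If $b<b_*$, statements (d), (e) and (f) contradict one another. Hence $b\ge b_*$, and together with (a) this proves the theorem.

We end with some comments on the scope of the result. The proof uses only the region between the origin and the first zero of the Yang–Mills energy function, which is why it covers all node numbers at once. It does not require $f\to\pm1$ at infinity, so magnetically charged solutions with a regular origin are excluded as well. Nor does it require the area radius to be monotonic.

For $\beta<1$, (12) confines the shooting parameter of every such sphaleron to an explicit interval. This agrees with the known one-node values, $b=1/6$ at $\beta=0$ [11] and $b\approx0.152$ at $\beta=0.37$ (from Table 1 of [3]).

Two questions remain open. The threshold $\beta=1$ is presumably not sharp, since the numerical evidence [3] points to about $0.37$. We have also not excluded smooth solutions that start on a root of (11) other than the principal one and then pass through a change of sign of $\Delta$, where the field equations are singular. Apart from that possibility, the heterotic action with its GB correction has no regular static spherically symmetric $SU(2)$ sphalerons of magnetic type.
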